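\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ev}{\operatorname{ev}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{quest*}{Question}

\title{Uniqueness and Monodromy for Brill--Noether Curves Through General Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interpolation problem asks when a curve of given degree and genus passes
through $n$ general points of $\pp^r$. For Brill--Noether curves it was solved by
Larson and Vogt.

In this paper, we describe the set of solutions, for each $r \geq 3$ and all but
finitely many pairs $(d, g)$ with $g \geq 1$. If there are infinitely many solutions,
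they form an irreducible family. If there are finitely many, their monodromy group
contains the alternating group. If the problem is overdetermined, a general curve
is the only solution through $n$ general points on it.

As a consequence, in the same range, every problem of counting Brill--Noether curves
that meet general linear spaces, not all of them points, has full symmetric Galois group.
\end{abstract}

\section{Introduction}

Degeneration arguments in the theory of projective curves often begin by gluing two
curves along a general set of points. Larson \cite{rbn} studied when such a union is a
limit of curves of general moduli, and Larson and Vogt \cite{lv} determined when the
pieces exist. Much less is known about the space from which the pieces are drawn.
For instance, the results of \cite{rbn} have to refer to an unspecified
component of that space. We therefore ask:

\begin{quest*}
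Is the family of curves of degree $d$ and genus $g$ through $n$ general points of $\pp^r$
irreducible? If it is finite, how are its members permuted when the points move?
How many points on a curve does it take to determine the curve?
\end{quest*}

Throughout, $r \geq 3$ and
\[\rho = \rho(d, g, r) := (r + 1)d - rg - r(r + 1) \geq 0.\]

\begin{defi}
Exactly one component of the space of stable maps $\bar{M}_g(\pp^r, d)$ dominates the moduli
space of curves and has a smooth nondegenerate curve as its general member. Its points are
called \emph{Brill--Noether curves} (\emph{BN-curves}). Its dimension is
\[\chi := (r + 1)d - (r - 3)(g - 1).\]
\end{defi}

A point imposes $r - 1$ conditions on a curve. The BN-curves through $n$ general points are thus
expected to form a family of dimension
\[e := \chi - (r - 1)n.\]
A vector bundle $N$ on a smooth curve \emph{satisfies interpolation} if $H^1(N) = 0$
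and, for a general effective divisor $D$ of each degree, one of $H^0(N(-D))$ and $H^1(N(-D))$ vanishes.
For the normal bundle, this property implies that the expectation is correct.

\begin{thm}[Theorem~1.4 of \cite{lv}] \label{lv}
In characteristic zero, the normal bundle of a general BN-curve satisfies interpolation unless
\[(d, g, r) \in \{(5, 2, 3), (6, 4, 3), (6, 2, 4), (7, 2, 5), (10, 6, 5)\}.\]
\end{thm}

The nonspecial case is due to Atanasov, Larson, and Yang \cite{aly}.
All five exceptions have $\rho \leq 2$.
Our three main theorems correspond to the three possible signs of $e$.

\begin{thm} \label{irred}
Suppose that $d \geq 9r^4$ or that $\rho \geq r + 4$. If $e > 0$, then the BN-curves of degree $d$ and genus $g$
through $n$ general points of $\pp^r$ form an irreducible family.
\end{thm}

\begin{thm} \label{mono}
Suppose that $d \geq 9r^4$ and $g \geq 1$. If $e = 0$, then the monodromy group of the finitely many
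BN-curves of degree $d$ and genus $g$ through $n$ general points of $\pp^r$ contains the alternating group.
\end{thm}

\begin{thm} \label{unique}
Suppose that $d \geq 9r^4$ and $g \geq 1$. Let $C$ be a general BN-curve of degree $d$ and genus $g$,
and let $\Gamma \subset C$ consist of $n$ general points. If $e < 0$, then no other BN-curve
of degree $d$ and genus $g$ passes through $\Gamma$.
\end{thm}

Since $\rho \geq 0$ forces $g \leq (r + 1)d/r$, the degree bound omits only finitely many pairs $(d, g)$
for each $r$. In particular the curves may be special, and $\rho$ may be zero.
In $\pp^3$, Theorem~\ref{mono} concerns the curves through $2d$ points, whatever the genus.

Some hypothesis is needed. Quintics of genus $2$ through $9$ general points of $\pp^3$ lie on the unique
quadric through those points, and form two families, of types $(2, 3)$ and $(3, 2)$.
Likewise, $11$ general points on a curve of the first type also lie on a curve of the second.

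The theorems extend to arbitrary incidence conditions:

\begin{cor} \label{linear}
Suppose that $d \geq 9r^4$ and $g \geq 1$. Let $\Lambda_1, \ldots, \Lambda_n \subset \pp^r$ be general
linear spaces of codimensions $a_i + 1$, with $1 \leq a_i \leq r - 1$. Consider the BN-curves of degree $d$
and genus $g$ meeting every $\Lambda_i$.
If $\sum a_i < \chi$, they form an irreducible family.
If $\sum a_i = \chi$ and some $\Lambda_i$ is not a point, their monodromy group is the full symmetric group.
\end{cor}

The closest earlier results are of three kinds.
\begin{itemize}
\item For linear series on a general curve, the analog of Theorem~\ref{irred} is due to Fulton and
Lazarsfeld \cite{fl}, and the monodromy in the finite case was studied by Eisenbud and Harris \cite{eh}.
\item Rational curves through general points appear in Testa's work on del Pezzo surfaces \cite{testa}
and in the theory of rational simple connectedness (see \cite{deland}).
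Koll\'ar \cite{kollar} relates connectedness properties of families of curves to covers of the ambient variety.
\item The monodromy group of an enumerative problem is its Galois group. The methods of Harris \cite{harris}
and Vakil \cite{vakil} for showing that it is large require control of \emph{all} solutions in some special position.
We have no such control, because the reducible BN-curves have not been classified; this is the
problem raised in \cite{rbn}.
\end{itemize}
Theorem~\ref{unique} can also be read as a nonlinear version of identifiability for secant varieties \cite{cc}.

\medskip

All of our proofs use the degeneration to a curve $C$ of degree $d - 1$ with a line $L$ attached.
When two of the points lie on $L$, they can slide along it while the curve stays fixed.
This makes the branch divisor of a certain cover of $(\pp^r)^n$ a cone in too many ways,
and gives Theorem~\ref{irred}.

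When only one point lies on $L$, the node can move along $C$ while all $n$ points stay fixed.
The evaluation map therefore contracts a divisor, with fibers of genus $g$.
The main step is to show that no other divisor has the same image (Proposition~\ref{only}).
The nearby solutions can then be told apart from all the others, which we never have to describe.
That step rests on the following result.

\begin{thm} \label{hyp}
Suppose that $d \geq 9r^4$ and $g \geq 1$, and that $1 \leq e \leq 2r$. Let $F$ be the variety of BN-curves of degree $d$
and genus $g$ through $n$ general points. Then every curve in $F$ through a very general point has geometric
genus greater than $3r^2(g - 1) + 1$. In particular, $F$ is not uniruled.
\end{thm}

\paragraph{Note 1:} The ground field is $\cc$.

\paragraph{Note 2:} We do not determine whether the group in Theorem~\ref{mono} contains an odd permutation.
The proofs of Theorems~\ref{mono} and~\ref{unique} use that $g \geq 1$. The bound $9r^4$ has not been optimized.

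\section{Good Families and Attaching Lines}

For a component $H$ of the stack $\bar{M}_g(\pp^r, d)$, let $M_n(H)$ be the $n$th fiber power of the
universal curve over $H$. It is irreducible. Its points are pairs $(X, \Gamma)$, where $X$ is a stable map and
$\Gamma = (p_1, \ldots, p_n)$ are points of its source, which may collide or lie at nodes. Write
\[\ev \colon M_n(H) \to P := (\pp^r)^n\]
for the evaluation map.

If $X$ is unramified and $H^1(N_X) = 0$, then $X$ is a smooth point of the space of stable maps.
If moreover the $p_j$ are distinct smooth points, the differential of $\ev$ has kernel $H^0(N_X(-\Gamma))$
and cokernel $H^1(N_X(-\Gamma))$. By Corollary~3.2 of \cite{hh}, the restriction of $N_X$ to a smooth component $C$ is
obtained from $N_C$ by allowing a simple pole at each node, in the direction of the other branch.

\begin{defi}
We call $H$ \emph{good} if its general member is a smooth nondegenerate embedded curve whose normal bundle
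satisfies interpolation. For good families, we write $H' \prec H$ if $H$ contains $C \cup L$ for a general
$C \in H'$ and a general line $L$ meeting $C$. In this case $\dim H' = \dim H - (r + 1)$.
\end{defi}

Suppose $C$ is smooth with $H^1(N_C) = 0$, and $X = C \cup L_1 \cup \cdots \cup L_k$, where each line $L_a$ is
attached at one point and is not tangent to $C$ there. Then
$N_X|_{L_a} \simeq \oo(2) \oplus \oo(1)^{r - 2}$. Hence $H^1(N_X) = 0$, and the nodes can be smoothed independently.
If $H_k \prec \cdots \prec H_0$ and $C \in H_k$, then $X \in H_0$ by induction on $k$.

The next proposition supplies long chains of good families. When $\rho$ is small, most of their members are not BN-curves.
The rational curves used in the proof, and the idea of specializing $r - 1$ of them through the same points,
are taken from \cite{lv}.

\begin{prop} \label{chain}
Suppose $d \geq 9r^4$, and put $s = 5r^2$. There are good families $H_s \prec \cdots \prec H_1 \prec H_0$
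such that $H_0$ is the family of BN-curves of degree $d$ and genus $g$. Moreover $\dim H_s \geq g + 4r^2$.
\end{prop}
\begin{proof}
The last claim holds since
\[\chi - g \geq \rho + 2g \geq 2(d - r) \geq s(r + 1) + 4r^2.\]
We use two special cases of results in \cite{rbn}. The union of a BN-curve and a line meeting it once is a BN-curve
(Theorem~1.6 there). So is the union of a BN-curve and a rational normal curve of a hyperplane, attached at $r + 1$
linearly general points of the hyperplane at which the first curve is transverse to it, provided that the union has $\rho \geq 0$
(Theorem~1.9 there).

If $\rho \geq (s + 1)(r + 1)$, we let $H_i$ consist of the BN-curves of degree $d - i$, and apply Theorem~\ref{lv}.
Otherwise $g > d - r - s - 1 \geq 8r^4$. Let $t$ be the least multiple of $r - 1$ with $t \geq (s + r + 1)(r + 1)$.
Then $t \leq 8r^3$, so $g \geq tr$. For $0 \leq i \leq s$, let $C$ be a general BN-curve of degree $d - i - t(r - 1)$
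and genus $g - tr$. Its Brill--Noether number is
\[\rho + t - i(r + 1) \geq (r + 1)^2.\]
Put $X_i = C \cup R_1 \cup \cdots \cup R_t$, where $R_j$ is a general rational normal curve in a general hyperplane
through $r + 1$ points of the corresponding hyperplane section of $C$. By the uniform position theorem,
these choices form an irreducible family.

\paragraph{The bundle on $R_j$:} We claim $N_{X_i}|_{R_j} \simeq \oo(r + 2)^{r - 1}$.
We have $N_{R_j} \simeq \oo(r + 1)^{r - 2} \oplus \oo(r - 1)$, and allowing a pole in a general direction raises a smallest summand by one.
So the claim holds if the directions of $C$ at the $r + 1$ nodes are general. We may specialize $C$ to the union
of a BN-curve and $r + 1$ lines, one through each node. The directions of these lines can be general, since a
projective transformation moves the BN-curve through $r + 1$ general points. The claim follows by openness.

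\paragraph{The bundle on $C$:} Let $D \subset C$ be a general effective divisor. The dual of $H^1(N_{X_i}|_C(-D))$ is the space
of sections of $N_C^\vee \otimes K_C(D)$ that kill the tangent directions of the $R_j$ at the nodes.
Divide the $R_j$ into groups of $r - 1$, and specialize those in each group to be general through the same $r + 1$ points.
Their directions then span $N_C$ at these points. Writing $Z$ for the sum of all these points, we obtain
\[h^1(N_{X_i}|_C(-D)) \leq h^1(N_C(Z - D)),\]
and the two bundles have the same Euler characteristic. One of $H^0(N_C(Z - D))$ and $H^1(N_C(Z - D))$ vanishes:
specialize $D$ so that $D \geq Z$ or $D \leq Z$, and use Theorem~\ref{lv}. Thus $N_{X_i}|_C$ satisfies interpolation.

\paragraph{The families:} Let $\Gamma$ consist of $D$ and two points on each $R_j$. On $R_j$, the twist of $N_{X_i}(-\Gamma)$
by the nodes is $\oo(-1)^{r - 1}$. So $N_{X_i}(-\Gamma)$ has the same cohomology as $N_{X_i}|_C(-D)$.
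Taking $D = 0$ also gives the vanishing of $H^1$ for fewer than $2t$ points.
Every section of $N_{X_i}|_C$ extends to $X_i$, and $H^1(N_C) = 0$, so $X_i$ is smoothable.
Therefore $X_i$ lies on a unique component $H_i$, and $H_i$ is good.

Adding the $R_j$ one at a time shows that $X_0$ is a BN-curve. Finally, attach a line $L$ to the component $C$ of $X_{i + 1}$.
Then $C \cup L$ is a BN-curve, and the $R_j$ follow any deformation of it, so $X_{i + 1} \cup L \in H_i$.
This is a smooth point of the space of stable maps, and so $H_{i + 1} \prec H_i$.
\end{proof}

\section{Proof of Theorem~\ref{irred}}

\begin{lm} \label{slide}
Let $n \geq r + 2$, and let $Y \to P$ be a finite cover with $Y$ normal and irreducible, whose branch divisor is
invariant under permuting the factors. Suppose that $\ell \times \{(p_2, \ldots, p_n)\}$ lifts to $Y$
for general $p_2, \ldots, p_n$ and a general line $\ell$ through $p_2$. Then $Y = P$.
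\end{lm}
\begin{proof}
The lines in question are the fibers of a $\pp^1$-bundle structure on the blowup of $P$ along the diagonal $p_1 = p_2$.
Since $Y$ is irreducible, the components of its restriction to the geometric generic fiber are conjugate.
One of them has degree one, so they all do. Hence the branch divisor $B$ is a union of such lines.

For general $p_2, \ldots, p_n$, the fiber $\{p_1 : (p_1, \ldots, p_n) \in B\}$ is therefore a cone with vertex $p_2$.
By symmetry it is a cone with vertex $p_j$ for every $j \geq 2$. These points span $\pp^r$, so the fiber is empty.
Thus no component of $B$ depends on $p_1$, and by symmetry $B = \emptyset$.
We conclude by purity of the branch locus, since $P$ is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irred}]
The family $H$ of BN-curves is good, and there is a good family $H' \prec H$. This follows from Proposition~\ref{chain},
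or from Theorem~\ref{lv} when $\rho \geq r + 4$. The statement for $n$ points implies the statement for fewer points, and
$\chi \geq (r - 1)(r + 3)$, so we may assume $n \geq r + 2$.

Let $Y$ be the normalization of $P$ in the algebraic closure of $\cc(P)$ in $\cc(M_n(H))$. We must show $Y = P$.
The symmetric group acts on $Y$, and the smooth locus of $M_n(H)$ maps to $Y$.

The curves of $H'$ through general points $p_3, \ldots, p_n$ form a family of dimension $e + r - 3 \geq r - 2$.
By interpolation, the sections of $N_C(-p_3 - \cdots - p_n)$ span a space of dimension at least $r - 2$ at a general point of such a curve $C$.
So these curves sweep out a variety of dimension at least $r - 1$, and a general line $L$ meets one of them at a general point.
For general $p_1, p_2 \in L$, the point $(C \cup L, p_1, \ldots, p_n)$ is a smooth point of $M_n(H)$.
Moving $p_1$ along $L$ lifts $L$ to $Y$, and Lemma~\ref{slide} applies.
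\end{proof}

\section{Obstructions and Dual Curves \label{sec:dual}}

\emph{For the rest of the paper, assume $d \geq 9r^4$ and $g \geq 1$, and fix a chain as in Proposition~\ref{chain}.}

For a member $H$ of the chain, put
\[c = c(H, n) := (r - 1)n - \dim H.\]
Note that $c(H_{i + 1}, n - 1) = c(H_i, n) + 2$. Suppose $c \geq 1$, and let $(C, \Gamma) \in M_n(H)$ be general.
Then $\ev$ is an immersion at $(C, \Gamma)$, and its conormal space is the $c$-dimensional space
\[E := H^0(N_C^\vee \otimes K_C(\Gamma)).\]
Since $N_C^\vee(1) \subset H^0(\oo_{\pp^r}(1)) \otimes \oo_C$, a section $\eta \in E$ assigns to each $y \in C$ a linear form $\eta(y)$
vanishing on the tangent line at $y$, with values in the line bundle $K_C(\Gamma)(-1)$.
For $\eta \neq 0$ we obtain a map from $C$ to the dual projective space, the \emph{dual curve} of $\eta$.
It is nonconstant because $C$ is nondegenerate.

For $q \in \pp^r$, with a chosen lift to $\cc^{r + 1}$, define a section $\sigma_q$ of $E^\vee \otimes K_C(\Gamma)(-1)$ by
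\[\sigma_q(y)(\eta) = \eta(y)(q).\]
A prime denotes the derivative in a local trivialization. Let $E(x, q) \subseteq E$ be the common kernel of $\sigma_q(x)$ and $\sigma_q'(x)$.
It consists of the $\eta$ for which $y \mapsto \eta(y)(q)$ vanishes twice at $x$.

\begin{lm} \label{indep}
Let $E' \subseteq E$ be a subspace, and let $(x, q)$ be general. If $E' \neq 0$, then $\sigma_q(x)$ is nonzero on $E'$.
If $\dim E' \geq 2$, then $\sigma_q(x)$ and $\sigma_q'(x)$ are independent on $E'$.
\end{lm}
\begin{proof}
The first claim is clear. If the second fails, take independent $\eta, \theta \in E'$. The ratio $\eta(x)(q) / \theta(x)(q)$ is
independent of $x$, so $\eta(x) \theta(y) = \eta(y) \theta(x)$ as quadratic forms. By unique factorization, either the dual curve of $\eta$
is constant, or $\eta$ and $\theta$ are proportional. Both are false.
\end{proof}

\begin{lm} \label{dense}
If $c \geq 3$, then a general element of $E(x, q)$, for general $(x, q)$, is a general element of $E$.
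\end{lm}
\begin{proof}
The triples $(x, q, \eta)$ form a variety of dimension $r - 1 + c$. Fix $\eta \neq 0$. The forms $\eta(x)$ and $\eta'(x)$ are independent
for all but finitely many $x$. So the pairs $(x, q)$ with $\eta \in E(x, q)$, at which $\eta$ itself does not vanish twice, have dimension
at most $r - 1$. It thus suffices to exclude that $E(x, q) \subseteq E(-2x)$.

By interpolation, evaluation of $E$ at $p_1$ has rank $\min(c, r - 1) \geq 2$. So $E(-x)$ has codimension at least $2$ for general $x$,
and the inclusion would force $E(-x) = E(-2x) \neq 0$. Differentiating in $x$ shows that $E(-x)$ is then independent of $x$, which is absurd.
\end{proof}

\begin{lm} \label{local}
Let $X = C \cup L$, where $L$ is the line joining $x \in C$ to a point $q$ off the tangent line at $x$. Let $A$ be a line bundle on $X$ of degree $1$ on $L$.
Then restriction identifies $H^0(N_X^\vee \otimes A)$ with the space of $\eta \in H^0(N_C^\vee \otimes A|_C)$ for which
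$\eta(y)(q)$ vanishes twice at $y = x$. On $L$, the corresponding section is the constant linear form $\eta(x)$.
\end{lm}
\begin{proof}
Choose affine coordinates $(a, b, z_1, \ldots, z_{r - 2})$ centered at $x$, such that $L$ is the $b$-axis with $q$ at infinity, and $C$ is
locally given by $b = \beta(a)$ and $z_j = \gamma_j(a)$, with $\beta$ and $\gamma_j$ vanishing twice at $0$.
The ideal of $X$ is generated by $a(b - \beta)$ and the $z_j - \gamma_j$.
We have $N_X^\vee \otimes A|_L \simeq \oo(-1) \oplus \oo^{r - 2}$, and its sections are spanned by the classes of the $z_j - \gamma_j$.
So $h \, d(b - \beta) + \sum h_j \, d(z_j - \gamma_j)$ extends to $X$ if and only if $a^2$ divides $h$, and the extension is unique.
\end{proof}

\begin{lm} \label{dual}
Let $H = H_i$ with $i \leq r$, and suppose $c \geq 1$. Then a general $\eta \in E$ is nowhere zero, its dual curve is nondegenerate and
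birational onto its image, and $\eta(p_1)$ does not vanish on the osculating plane of $C$ at $p_1$.
\end{lm}
\begin{proof}
These conditions together are open in $(C, \Gamma, \eta)$. We prove them for any member of the chain when $c \geq r^2 - 1$, and then show that
they pass from $(H_{i + 1}, n - 1)$ to $(H_i, n)$. This uses fewer than $r^2$ steps of the chain.

\paragraph{\boldmath If $c \geq r^2 - 1$:} By interpolation, $E$ surjects onto the sum of the fibers at $p_1, \ldots, p_{r + 1}$.
So the values of $\eta$ at these points, or at $r + 1$ general points, are general tangent hyperplanes. Such hyperplanes are
independent and not osculating, and each is tangent to $C$ only once.

As $N_C$ has rank at least $2$, it remains to show that no point $x$ is a zero of every element of $E$.
For such a point, $H^0(N_C(x - \Gamma)) \neq 0$. Fix general $p_2, \ldots, p_n$. The pairs $(p_1, x)$ with this last property would contain a
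complete curve dominating the first factor. That curve meets the locus $x = p_1$ if $x$ is constant on it, and meets the locus $x = p_2$ otherwise.
In both cases $H^0(N_C(-p_3 - \cdots - p_n)) \neq 0$. This contradicts interpolation, since $c \geq 2(r - 1)$.

\paragraph{Inductive step:} Take general $(C, \Gamma') \in M_{n - 1}(H_{i + 1})$, with space $E$ of dimension $c + 2$.
Take general $(x, q)$ and general $\eta \in E(x, q)$. By Lemma~\ref{dense}, $\eta$ has the desired properties on $C$.
Let $L$ join $x$ to $q$, and smooth $(C \cup L, \Gamma', q)$ to a general point of $M_n(H_i)$, in a family with regular total space.
On this family consider the bundle
\[N^\vee \otimes \omega(\Gamma) \otimes \oo(-L),\]
where $N$ and $\omega$ are the relative normal and dualizing sheaves.
The line bundle $\omega(\Gamma) \otimes \oo(-L)$ has degree $1$ on $L$ and restricts to $K_C(\Gamma')$ on $C$.
By Lemma~\ref{local}, the sections on the central fiber form the space $E(x, q)$, of dimension $c$.
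This is also the dimension on the general fiber, so $\eta$ extends over the family.

On the central fiber the section is nowhere zero, and its dual curve contracts $L$ and is nondegenerate and birational on $C$.
The desired properties therefore hold on nearby fibers.
\end{proof}

\begin{lm} \label{phi}
Let $H = H_i$ with $i \leq r$, suppose $c \geq 2$, and let $q$ be general. Then $\sigma_q$ is nowhere zero, and defines a nonconstant map
$\varphi_q \colon C \to \pp(E^\vee)$, where $\pp(E^\vee)$ is the space of lines in $E^\vee$.
If $c \geq 3$, then $\varphi_q$ is birational onto its image. If $c = 2$, then:
\begin{enumerate}
\item \label{phi-mono} $\varphi_q$ has degree $m \geq 5$, and its monodromy group contains $A_m$;
\item \label{phi-finite} among general points, $q$ is determined up to finitely many choices by the branch points of $\varphi_q$;
\item \label{phi-unram} $E(p_1, q) = 0$.
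\end{enumerate}
\end{lm}
\begin{proof}
The linear map $q \mapsto \sigma_q(x)$ is nonzero for every $x$ by Lemma~\ref{dual}, and has rank at least $2$ for all but finitely many $x$.
So $\sigma_q$ is nowhere zero, and $\varphi_q$ is nonconstant by Lemma~\ref{indep}.

For general $\eta$, the set $\{x : \eta(x)(q) = 0\}$ is a hyperplane section both of $\varphi_q$ and of the dual curve of $\eta$.
By Lemma~\ref{dual} and the uniform position theorem, its monodromy as $q$ varies is the full symmetric group.
This monodromy preserves the partition into fibers of $\varphi_q$. So either $\varphi_q$ is birational onto its image, or the image is a line.
In the latter case $\eta(y)(q)$ vanishes identically for $\eta \in E(x, q)$. For $c \geq 3$ this contradicts Lemmas~\ref{dense} and~\ref{dual}.

Now let $c = 2$. Then $m = \deg K_C(\Gamma)(-1)$ is the degree of a nondegenerate curve of positive genus in the dual space, so $m \geq r + 1$.
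For $r = 3$ we have $m = \deg C + 2g - 1 \geq 5$. The monodromy group of $\varphi_q$ is a transitive normal subgroup of the group $S_m$
obtained by also varying $q$. This proves (\ref{phi-mono}).

There are finitely many covers of degree $m$ with given branch points, and finitely many automorphisms of $C$ preserving $K_C(\Gamma)(-1)$.
If $\varphi_q = \varphi_{q'}$, then $\sigma_{q'} = \lambda \sigma_q$ for a constant $\lambda$. Then every $\eta(y)$ kills $q' - \lambda q$, and so
$q' = \lambda q$ by Lemma~\ref{dual}. This proves (\ref{phi-finite}).

Finally, let $\eta, \theta$ be a general basis of $E$. The forms $\eta(p_1)$ and $\theta(p_1)$ are independent. If (\ref{phi-unram}) fails, then
$\eta(p_1)\theta'(p_1) = \eta'(p_1)\theta(p_1)$, so $\eta'(p_1)$ is a multiple of $\eta(p_1)$.
Let $f$ be a local lift of $C$ to $\cc^{r + 1}$. Differentiating $\eta(f') = 0$ then gives $\eta(f'') = 0$ at $p_1$, contrary to Lemma~\ref{dual}.
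\end{proof}

The sections $\sigma_q$ describe the evaluation map near a curve with lines attached.

\begin{lm} \label{normal}
Suppose $c(H_{i + k}, n - k) \geq 1$. Let $(C, \Gamma) \in M_{n - k}(H_{i + k})$ and $q_1, \ldots, q_k \in \pp^r$ be general.
Let $\Sigma \subset P$ be the product of the image of a small neighborhood of $(C, \Gamma)$ with $(\pp^r)^k$; it is smooth, with normal space $E^\vee$.
Let $L_a$ join $q_a$ to $x_a$, for distinct points $x_a \in C \smallsetminus \Gamma$.

Then near $(C \cup L_1 \cup \cdots \cup L_k, \Gamma, q_1, \ldots, q_k)$, the space $M_n(H_i)$ has coordinates $(z, x_a, \tau_a)$, with $z \in \Sigma$ and $\tau_a$ a
smoothing parameter for the $a$th node, in which
\[\ev(z, x, \tau) = \Big(z, \ \sum_a \tau_a \, \sigma_{q_a}(x_a) + O(\tau^2)\Big).\]
\end{lm}
\begin{proof}
The locus $\tau = 0$ is parameterized by $\Sigma \times C^k$, and maps to $\Sigma$ by the projection.
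A first-order deformation smoothing only the $a$th node restricts to a section $\nu$ of $N_C$ with a simple pole at $x_a$ in the direction of $L_a$.
Its image in the normal space sends $\eta \in E$ to the sum of the residues of $\langle \eta, \nu \rangle$ along $\Gamma$.
By the residue theorem this is a fixed nonzero multiple of $\eta(x_a)(q_a)$. We absorb the multiple into $\tau_a$.
\end{proof}

\section{Proof of Theorem~\ref{hyp}}

Put $\gamma_0 = 3r^2(g - 1) + 1$, and note that $\gamma_0 \geq g$. Theorem~\ref{hyp} is the case $i = 0$ of the next proposition.
We follow a pattern familiar from the study of measures of irrationality \cite{bdelu, cs}:
we specialize a covering family of curves, and then use the positivity of the canonical bundle of the limit.

\begin{prop} \label{cover}
Let $H = H_i$ with $i \leq r$, and suppose that $e = -c(H, n)$ satisfies $1 \leq e \leq 2r$.
Then no curve of geometric genus at most $\gamma_0$ contained in a fiber of $\ev$ passes through a very general point of $M_n(H)$.
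\end{prop}
\begin{proof}
Suppose otherwise. Then the fibers over a dense open set $U \subset P$ are covered by such curves.

Apply Lemma~\ref{normal} with $k = 4r^2$ and general $x_a$. Here $\dim E = 2k - e$. Write $\sigma_a = \sigma_{q_a}(x_a)$.
Applying Lemma~\ref{indep} repeatedly, first for the indices outside $I$, we see that
\begin{equation} \label{basis}
\sigma_1, \ldots, \sigma_k \ \text{and} \ (\sigma_a')_{a \notin I} \ \text{form a basis of $E^\vee$, for every set $I$ of $e$ indices.}
\end{equation}
So $(x, u) \mapsto \sum u_a \sigma_a$ is a submersion at a general point $(x, u)$. Let $\delta \in E^\vee$ be its value there, and let $F_0$ be its fiber through that point.
Then $F_0$ is smooth of dimension $e$, and locally embeds in $C^k$.
By \eqref{basis}, any $e$ of the $x_a$ are local coordinates on $F_0$.

Choose a smooth curve in $P$ meeting $U$, with parameter $t$, which passes through $(\Gamma, q_1, \ldots, q_k)$ at $t = 0$ with normal direction $\delta$.
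Substitute $\tau = tu$ in Lemma~\ref{normal}. The fiber of $\ev$ over the point $t$ is then given by
\[\sum u_a \sigma_a = \delta + O(t).\]
Hence the closure of $F_0$ in $C^k$ is a component of the limit of these fibers. By stable reduction, every point of the limit lies on a curve
in the limit of geometric genus at most $\gamma_0$. So this closure is covered by such curves.

Let $\hat{C} \to C^k$ be a smooth model on which the span of $\sigma_1, \ldots, \sigma_k$ extends to a subbundle of $E^\vee \otimes \oo$,
and let $Q$ be the quotient. Since $\delta$ is general, it defines a section of $Q$ with smooth zero locus of dimension $e$.
One component $Z$ of this locus is birational to the closure of $F_0$. By adjunction,
\[K_Z = (K_{\hat{C}} + \det Q)|_Z.\]
Let $T$ be a general member of a covering family of curves on $Z$, of geometric genus $\gamma \leq \gamma_0$.
At least $k - e + 1 \geq 3r^2$ of the projections $T \to C$ are nonconstant. Since $K_{\hat{C}}$ exceeds the pullback of $K_{C^k}$ by an
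effective exceptional divisor, $K_{\hat{C}} \cdot T \geq 3r^2(2g - 2)$.
By \eqref{basis}, no $\sigma_a'$ lies in the span of $\sigma_1, \ldots, \sigma_k$. So the map from $\hat{C}$ to the Grassmannian is an immersion at a general point of $Z$,
and $\det Q \cdot T > 0$. As $T$ moves in a covering family,
\[2\gamma - 2 \geq K_Z \cdot T > 3r^2(2g - 2) = 2\gamma_0 - 2,\]
a contradiction.
\end{proof}

\begin{cor} \label{rigid}
Let $H = H_i$ with $i \leq r$. Suppose that $c(H, n) \geq 1$, and that $\ev$ is birational onto its image $W$.
Let $(C, \Gamma) \in M_n(H)$ be very general. Let $T \subset W$ be an irreducible curve through $\Gamma$, of geometric genus at most $\gamma_0$,
along which at most two of the $n$ points move. Then $T \subset C^n$.
\end{cor}
\begin{proof}
Lift $T$ to $M_n(H)$ and forget the two points. The image lies in a fiber of the evaluation map of $M_{n - 2}(H)$, and passes through a very general point.
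That fiber has dimension less than $2r$, so the image is a point by Proposition~\ref{cover}.
\end{proof}

\section{Divisors Contracted by the Evaluation Map \label{sec:contract}}

In this section, let $H = H_i$ with $i < r$, and suppose $0 \leq c(H, n) \leq r - 2$.
\emph{Assume that the evaluation map of $M_{n - 1}(H_{i + 1})$ is birational onto its image $W$.} Put
\[\Sigma = W \times \pp^r \subset P, \quad \text{so that} \quad \dim \Sigma = \dim M_n(H) - 2.\]
A general point $(\Gamma', q) \in \Sigma$ determines a curve $C \in H_{i + 1}$ through $\Gamma'$.
It also determines a space $E$ of dimension $c(H, n) + 2$ and a map $\varphi_q$, as in Section~\ref{sec:dual}.

Let $\Delta \subset M_n(H)$ be the divisor whose general point is $(C \cup L, \Gamma', q)$, with $\Gamma' \subset C$ and $q \in L$.
It maps onto $\Sigma$. Its fiber $\Phi$ over a general point $(\Gamma', q)$ is a copy of $C$, parameterizing the point $x$ where $L$ is attached.

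\begin{lm} \label{near}
Near $\Phi$, the space $M_n(H)$ is smooth and $\ev^{-1}(\Sigma) = \Delta$ as schemes.
The resulting map to the blowup of $P$ along $\Sigma$ restricts on $\Phi$ to $\varphi_q$.
\end{lm}
\begin{proof}
Since $q$ is general, $L$ is never tangent to $C$. At most one marked point lies at the node, so $M_n(H)$ and $\Delta$ are smooth along $\Phi$.
We claim that the derivative of $\ev$ normal to $\Delta$ at $x$ is a nonzero multiple of $\sigma_q(x)$.
For $x \notin \Gamma'$ this is Lemma~\ref{normal}. For $x = p_j$, a normal direction is obtained by keeping the curve fixed and moving $p_j$ onto $L$.
This pairs with $\eta$ to give a nonzero multiple of $\eta(p_j)(q)$, as claimed. We conclude because $\sigma_q$ is nowhere zero.
\end{proof}

Choose a resolution $\tilde{H} \to H$ on which the singular curves form a normal crossings divisor.
We take it to be an isomorphism wherever $H$ and its boundary divisor are already smooth. Let $\tilde{M}_n$ be the pullback of $M_n(H)$.
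Near each node, the universal curve over $\tilde{H}$ is given by setting $ab$ equal to a monomial. So $\tilde{M}_n$ is locally a normal toric variety.
These spaces are Deligne--Mumford stacks with trivial generic stabilizer, and local arguments are made in \'etale charts.
Passing to a chart replaces the residue field of a valuation by a finite extension, and our conclusions about residue fields are inherited by subfields.

\begin{prop} \label{only}
The only prime divisor of $\tilde{M}_n$ with image $\Sigma$ is $\Delta$.
\end{prop}
\begin{proof}
Let $\Theta$ be such a divisor, and let $(X, \Gamma', q)$ be a very general point of it, with $\Gamma' = (p_1, \ldots, p_{n - 1})$.
Let $C$ be the curve of $H_{i + 1}$ through $\Gamma'$. Then $\deg X = \deg C + 1$, and $q \notin C$.

\paragraph{\boldmath If $\Theta$ does not dominate $\tilde{H}$:} Then $\Theta$ is a component of the preimage of a divisor in $\tilde{H}$.
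So each marked point moves freely on a component of $X$. The general fiber of $\Theta \to \Sigma$ is a curve, so at most one of these points lies on a contracted component.
Choose $j < n$ such that the component $A$ containing $p_j$ is not contracted.
Moving $p_j$ along $A$ traces a curve in $W$ of geometric genus at most $g$. By Corollary~\ref{rigid}, $A$ maps onto $C$.

Comparing degrees and genera, $A \to C$ is an isomorphism, the remaining components form rational trees, and just one of them is not contracted.
That one maps to a line $L$ through $q$. By stability $X = C \cup L$. Here $\tilde{H} \to H$ is an isomorphism.
The same argument now applies to every $j < n$, and so $\Theta = \Delta$.

\paragraph{\boldmath If $\Theta$ dominates $\tilde{H}$:} Then $X$ is a general member of $H$. Let $\Theta_X \subset X^n$ be the component
of the fiber of $\Theta$ through our point. It is not a diagonal. It does not depend on $p_n$, because $M_{n - 1}(H)$ dominates $(\pp^r)^{n - 1}$ while $W$ is a proper subvariety.
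It depends on every other $p_j$, since otherwise Corollary~\ref{rigid} would give $X = C$.
Because $\Theta$ is contracted, $H^0(N_X(-\Gamma)) \neq 0$ for $\Gamma \in \Theta_X$.

We bound the degree $f_1$ of $\Theta_X$ in the variable $p_1$. Fix general $p_2, \ldots, p_n \in X$, and put $V = H^0(N_X(-p_2 - \cdots - p_n))$.
By interpolation, $V \otimes \oo_X \to N_X(-p_2 - \cdots - p_n)$ is injective. Let $S$ be the saturation of its image.
Then $h^0(S) = \operatorname{rk} S \leq r - 1$, so $\deg S \leq (r - 1)g$ by Riemann--Roch.
Thus $H^0(N_X(-\Gamma)) \neq 0$ for at most $(r - 1)g$ choices of $p_1$.

On the other hand, exchanging $p_n$ with each of $p_2, \ldots, p_n$ turns $\Theta_X$ into $n - 1$ divisors on which this nonvanishing holds.
They are distinct, since each omits a different variable. Therefore $(n - 1)f_1 \leq (r - 1)g$, and the same bound holds for the degree $f_2$ in $p_2$.
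Put $f = \max(f_1, f_2)$. Since $(r - 1)(n - 1) \geq \dim H - (r - 1) \geq g + 3r^2$,
\[1 \leq f \leq \frac{(r - 1)^2 g}{g + 3r^2} < \min(r^2, g).\]

Now move $p_1$ and $p_2$ within $\Theta_X$, keeping the other points fixed. This traces an irreducible curve $T \subset X \times X$ of degree at most $f$ over each factor.
By the Hodge index theorem $T^2 \leq 2f^2$. By adjunction, the genus of $T$ is at most
\[1 + f^2 + 2f(g - 1) \leq 1 + 3f(g - 1) \leq \gamma_0.\]
Corollary~\ref{rigid} gives $T \subset C \times C$. So $X = C$, a contradiction.
\end{proof}

Write $v_0$ for the valuation of $\cc(M_n(H))$ defined by $\Delta$, and $\kappa(v)$ for the residue field of a valuation $v$.
If $v$ is divisorial with center $\Sigma$ on $P$, then $\kappa(v)$ is the function field of a curve over $\cc(\Sigma)$.
For $v = v_0$, this curve is $C$.

\begin{cor} \label{others}
Let $v \neq v_0$ be a divisorial valuation of $\cc(M_n(H))$ with center $\Sigma$ on $P$.
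Then its center on $\tilde{M}_n$ has codimension $2$, and is generically finite over $\Sigma$.
The geometric components of the curve with function field $\kappa(v)$ are rational.
\end{cor}
\begin{proof}
The center dominates $\Sigma$, and it is not a divisor by Proposition~\ref{only}.
At a point of codimension $2$, a normal toric variety has at worst a cyclic quotient surface singularity.
Every exceptional curve over such a point is rational.
\end{proof}

\section{Proof of Theorem~\ref{unique}}

We show that $\ev \colon M_n(H_i) \to P$ is birational onto its image whenever $c = c(H_i, n) \geq \max(1, i)$.
Theorem~\ref{unique} is the case $i = 0$. We use descending induction on $c$.

\begin{proof}[Proof when $c \geq r - 1$]
By interpolation, only finitely many curves of $H_i$ pass through $n - 1$ general points of a general member $C$.
A further general point of $C$ lies on none of the others.
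\end{proof}

\begin{proof}[Proof when $c \leq r - 2$]
The inductive hypothesis applies to $(H_{i + 1}, n - 1)$, so we are in the situation of Section~\ref{sec:contract}.
Let $K$ be the function field of the image of $\ev$, and let $w$ be the restriction of $v_0$ to $K$.
The degree of $\ev$ is the sum, over the extensions of $w$ to $\cc(M_n(H_i))$, of the ramification index times the residue degree.

By Lemma~\ref{near}, the ramification index of $v_0$ is $1$, and $\kappa(w)$ contains $\cc(\Sigma)$ and the coordinates of $\varphi_q$.
Since $\dim E \geq 3$, Lemma~\ref{phi} gives $\kappa(w) = \kappa(v_0)$.
If $v$ were another extension, $\kappa(v)$ would contain $\kappa(w)$, the function field of a curve of genus $g \geq 1$.
This contradicts Corollary~\ref{others}. So the degree is $1$.
\end{proof}

\section{Proof of Theorem~\ref{mono}}

Let $H = H_0$ and $c(H, n) = 0$. By the previous section applied to $(H_1, n - 1)$, we are in the situation of Section~\ref{sec:contract}, with $\dim E = 2$.
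Let $G$ be the Galois group of $\ev \colon M_n(H) \to P$, acting on the set of sheets.
By Lemma~\ref{near}, $\Phi$ is a connected component of its fiber, and exactly $m = \deg \varphi_q$ sheets come together along it.
We first show that $G$ permutes these sheets while fixing all the others.

Let $w$ be the valuation of $\cc(P)$ obtained by blowing up $\Sigma$. Its residue field is $\cc(\Sigma)(\delta)$, where $\delta$ is a coordinate on
$\pp(E^\vee) = \pp^1$. We may take $\delta$ to be a ratio of local equations for $W$, so that it does not involve $q$.
Each extension $v$ of $w$ to $\cc(M_n(H))$ gives a cover of $\pp^1$ over $\cc(\Sigma)$, with function field $\kappa(v)$.
The extension $v_0$ is unramified, and gives the cover $\varphi_q$.

\begin{lm} \label{unbranched}
Let $v \neq v_0$ be an extension of $w$, and let $T \to \pp^1$ be a geometric component of the corresponding cover.
Then some branch point of $\varphi_q$ is not a branch point of $T \to \pp^1$.
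\end{lm}
\begin{proof}
Let $Z \subset \tilde{M}_n$ be the center of $v$. By Corollary~\ref{others}, $\cc(Z)$ is algebraic over $\cc(\Sigma)$.
So $\delta \in \kappa(v)$ is transcendental over $\cc(Z)$. Let $Z' \subset \tilde{M}_{n - 1}$ be the image of $Z$ under forgetting $q$.

Suppose $Z'$ is a divisor. Then a component of its preimage containing $Z$ has image $\Sigma$, so equals $\Delta$.
By Lemma~\ref{near}, $\delta$ then defines a morphism to $\pp^1$ at the generic point of $Z$. This contradicts its transcendence.

So $Z'$ has codimension $2$, and $Z$ is a component of its preimage. The fibers of $\tilde{M}_n \to \tilde{M}_{n - 1}$ are reduced curves,
so this map is smooth at the generic point of $Z$. Let $u$ be the restriction of $v$ to $\cc(M_{n - 1}(H))$.
Counting transcendence degrees, $\kappa(u)$ is algebraic over $\cc(Z')(\delta)$, and a coordinate along the fibers has residue transcendental over $\kappa(u)$.
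Thus, after base change to the valuation ring of $u$, the valuation $v$ is centered at a generic point of the special fiber of a smooth curve.
It follows that $\kappa(v)$ is generated by $\kappa(u)$ and $\cc(Z)$.

Hence $T \to \pp^1$ is defined over the algebraic closure of $\cc(Z')$, and so are its branch points.
If they included all the branch points of $\varphi_q$, then $q$ would be algebraic over $\cc(Z')$ by Lemma~\ref{phi}(\ref{phi-finite}).
But $\cc(Z)$ is algebraic over $\cc(Z')(q)$ and transcendental over $\cc(Z')$.
\end{proof}

\begin{lm} \label{three}
The group $G$ has a subgroup acting as $A_m$ on the $m$ sheets at $\Phi$, and trivially on the other sheets.
\end{lm}
\begin{proof}
Let $D \subseteq G$ be a decomposition group of $w$. Its inertia subgroup $I$ is cyclic and central.
Let $D_0 \subseteq D$ be the subgroup acting trivially on the algebraic closure of $\cc(\Sigma)$ in the residue field.
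The orbits $O$ of $D_0$ correspond to the geometric components $T$ of the covers above, and $D_0$ acts on $O/I$ by the monodromy of $T \to \pp^1$.
One orbit $O_0$ comes from $v_0$. By Lemma~\ref{phi}(\ref{phi-mono}), $D_0$ acts on it as $A_m$ or $S_m$, with $m \geq 5$.

For an orbit $O \neq O_0$, let $K_O \subseteq D_0$ be the kernel of the action on $O/I$.
By Lemma~\ref{unbranched}, the local monodromy at some branch point of $\varphi_q$ lies in $K_O$.
So the image of $K_O$ acting on $O_0$ is a nontrivial normal subgroup, and contains $A_m$.
Since $K_O$ commutes with $I$, it acts on $O$ through an abelian group.
Hence the normal subgroup $[K_O, K_O]$ acts trivially on $O$, and acts on $O_0$ as $A_m$.
As $A_m$ is perfect, an iterated commutator of these subgroups has the required property.
\end{proof}

\begin{proof}[Completion of proof of Theorem~\ref{mono}]
The $3$-cycles in $G$ generate a normal subgroup, which is the product of the alternating groups of its orbits.
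These orbits are blocks for $G$, and define a normal finite cover $Y \to P$ through which $\ev$ factors on the smooth locus of $M_n(H)$.
Its branch divisor is symmetric. It suffices to show $Y = P$, for which we check the hypothesis of Lemma~\ref{slide}.

The curve $\Phi$ maps to a point $y \in Y$. Since $\Phi$ is a connected component of its fiber, a neighborhood of $\Phi$ surjects onto a neighborhood of $y$.
By Lemma~\ref{three}, the $m$ sheets at $\Phi$ lie in one block. So $Y \to P$ has local degree $1$ at $y$, and is \'etale there.

Let $L$ be the line joining $p_1 \in C$ to $q$, and put $X = C \cup L$. Consider the complete curve
\[\ell = \{(X, p, p_2, \ldots, p_{n - 1}, q) : p \in L\} \subset M_n(H).\]
The point $p = p_1$ lies on $\Phi$. For any other $p$, including $p = q$, put $\Gamma = p + p_2 + \cdots + p_{n - 1} + q$.
Then $\omega_X(\Gamma)$ has degree $1$ on $L$ and restricts to $K_C(\Gamma')$ on $C$. By Lemmas~\ref{local} and~\ref{phi}(\ref{phi-unram}),
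\[H^1(N_X(-\Gamma))^\vee = E(p_1, q) = 0.\]
Let $\hat{P}$ be the blowup of $P$ along the diagonal where the first and last points agree. The vanishing shows that
$M_n(H) \to \hat{P}$ is \'etale at these points of $\ell$.

Let $\hat{Y}$ be the normalization of $\hat{P}$ in $\cc(Y)$. We have shown that $\hat{Y} \to \hat{P}$ is \'etale along the whole image of $\ell$.
It is also injective there, so it has a section over a neighborhood of the line $L \subset \hat{P}$.
Thus all nearby lines lift to $Y$, and Lemma~\ref{slide} (with the indices $2$ and $n$ exchanged) gives $Y = P$.
\end{proof}

\section{Proof of Corollary~\ref{linear}}

Let $F = \ev^{-1}(\Lambda_1 \times \cdots \times \Lambda_n)$, and now write $e = \chi - \sum a_i \geq 0$.
By Kleiman's transversality theorem, a general point of any component of $F$ is a general pointed BN-curve $C$, with general linear spaces through its points.
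The curve determines the points. The tangent space $V \subseteq H^0(N_C)$ to $F$ is cut out by $a_i$ general linear conditions at the $i$th point, for each $i$.

As in \cite{atan}, evaluation of $V$ at any number of further general points has maximal rank. Indeed, this holds for $H^0(N_C)$.
If it holds for $V$, then $a \leq r - 1$ general conditions at a general point have maximal rank on each $V(-D)$ with $D$ general, so it holds for their kernel.
Consequently $F$ is nonempty of dimension $e$, and its curves sweep out a variety of dimension $\min(r, e + 1)$.

\begin{lm} \label{sweep}
Suppose $e \leq r - 2$. If $C \in F$ and $x \in C$ are general, then $C$ is the only curve of $F$ through $x$.
\end{lm}
\begin{proof}
We induct on the number of $\Lambda_i$ that are not points. If there are none, this is Theorem~\ref{unique}.
Otherwise let $\Lambda$ be one of them, of codimension $a + 1$, meeting $C$ at $y$.
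Let $F'$ be the family of BN-curves through $x$ that meet all the other $\Lambda_i$.

If $e + a \leq r - 2$, then $F' = \{C\}$ by induction. Otherwise $x$ is a general point of $\pp^r$, and $F'$ has dimension $e + a - (r - 1) \leq a - 1$.
By induction, $C$ is the only curve of $F'$ through $y$. The curves of $F'$ sweep out a variety of dimension at most $a$.
A general linear space of codimension $a + 1$ through $y$ meets that variety only at $y$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{linear}]
Suppose $e > 0$. Impose the point conditions first; by Theorem~\ref{irred} the resulting family is irreducible.
Then impose the other conditions one at a time. Before imposing a space of codimension $a + 1$, the curves sweep out a variety of dimension at least $a + 2$.
So Bertini's theorem, applied to the universal curve, shows that the family stays irreducible.

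Suppose $e = 0$ and $\Lambda_n$ is not a point. The curves meeting $\Lambda_1, \ldots, \Lambda_{n - 1}$ form an irreducible family of dimension $a_n \leq r - 2$.
By Lemma~\ref{sweep}, its universal curve maps birationally onto an irreducible variety $S \subset \pp^r$ of dimension $a_n + 1$.
The solutions therefore correspond to the points of $S \cap \Lambda_n$.
By the uniform position theorem, moving $\Lambda_n$ alone realizes every permutation of them.
\end{proof}

\end{document}
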